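\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Renormalization and Galois theory over the integers}
\author{Claude}
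\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Marcolli proved that, over a field of characteristic zero, equisingular flat vector bundles are classified by the representations of a universal group $U\rtimes\bG_m$. We extend this Riemann--Hilbert correspondence to every commutative ring. It is governed by a single group scheme $\bU$ over $\Z$, with generic fiber $U$, whose coordinate ring is a polynomial ring. The dual Hopf algebra is the ring generated by the coefficients of the universal singular frame, and we give a basis for it. We determine $\bU$ as the semi-direct product by $\bG_a$ of an integral form of the unipotent radical of Deligne's group of mixed Hodge structures. The freeness of $U$ is lost at every prime. We compute all the extension groups between Tate objects in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the Galois group of perturbative renormalization is defined over $\Z$, and to determine it there.

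\smallskip

Building on the work of Connes--Kreimer \cite{CK1}, \cite{CK2}, Connes and Marcolli \cite{CM} encoded the counterterms of a quantum field theory in an {\em equisingular} flat connection. The connection depends on the regularization parameter $z$ and on a scale variable $v$. Their main theorem (\cite{CM}, Theorems 5.1 and 6.2; see also \cite{CM2}, \cite{CMb}) classifies such connections, over a field of characteristic zero, by the graded representations of a pro-unipotent group $U$. The Lie algebra of $U$ is free, with one generator $e_{-n}$ in each degree $n>0$. The correspondence is given by the universal singular frame
\begin{equation}\label{frame}
\g_U=1+\sum_{1\le j\le n}\g_{n,j}\,\frac{v^n}{z^j},\qquad
\g_{n,j}=\sum_{\substack{k_1+\dots+k_j=n\\ k_i>0}}
\frac{(-1)^j\,e_{-k_1}\cdots e_{-k_j}}{k_1(k_1+k_2)\cdots(k_1+\dots+k_j)} .
\end{equation}

\smallskip

The denominators in \eqref{frame} come from inverting the grading operator, in order to recover the counterterms from the $\beta$-function. The same inversion underlies the approach through the Dynkin operator, due to Ebrahimi-Fard, Gracia-Bond\'{\i}a and Patras \cite{EGP}. In characteristic $p$ no such recovery is possible. For instance, the additive loop $v^p/z^p$ is equisingular and non-trivial, but has no residue.

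\smallskip

We show that the correspondence nevertheless holds with no hypothesis on the coefficients. Flat connections are understood as stratifications in the sense of Grothendieck, which changes nothing in characteristic zero. We construct one graded affine group scheme $\bU$ over $\Z$ with the following property (Theorem \ref{main}). For {\em every} commutative ring $R$ and every positively graded group $G$ over $R$,
$$
\{\text{equisingular flat $G$-connections}\}/\!\sim\ \ \cong\ \ \Hom(\bU_R,G).
$$
Consequently, equisingular flat vector bundles over $R$ are the representations of $\bU^*_R=\bU_R\rtimes\bG_m$, and they form a Tannakian category over any field (Theorem \ref{tann}).

\smallskip

The method is to use the leading poles in place of the residues. It is familiar from the 't Hooft relations \cite{tH} that the poles $v^n/z^n$ exponentiate. We find that, once this exponential is factored out, the remaining coefficients satisfy no relation among themselves. Equisingularity only prescribes how the exponential acts on them by conjugation. This gives
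$$
\bU=\bD\rtimes\bG_a ,
$$
where $\bD$ is dual to the free associative ring on generators $\eta_{n,j}$, $0<j<n$, whose generating series is group-like.

\smallskip

The generic fiber of $\bU$ is canonically $U$, and the renormalization group $\bG_a\to U$ extends over $\Z$. The coordinate ring of $\bU$ is a polynomial ring over $\Z$. Its dual is exactly the ring generated by the coefficients $\g_{n,j}$ of \eqref{frame}, for which we obtain a $\Z$-basis (Theorem \ref{struct}).

\smallskip

The decomposition also carries information over $\C$. Kapranov \cite{Ka} compared $U$ with the group attached by Deligne \cite{De} to mixed Hodge structures, and noted that no direct relation between the two theories was known. The group $\bD_\C$, with its generators, turns out to be the unipotent radical of Deligne's group. Deligne's operator $\delta$ is the universal singular frame with its leading poles factored out (Proposition \ref{hodge}).

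\smallskip

Finally, we compute the cohomology of $\bU$ (Theorems \ref{coh} and \ref{poinc}). Over a field $k$ of characteristic $p$ we obtain a closed formula for the dimensions of all the groups $\Ext^i(k(0),k(n))$. The cohomological dimension is infinite, and
$$
\dim\Ext^1(k(0),k(n))=p^{\,{\rm ord}_p(n)}\qquad(n>0).
$$
Thus $\bU$ differs at every prime from the two evident integral forms of $U$, given by the shuffle algebra and by the quasi-symmetric functions (for the latter, see \cite{Mo}, \cite{BR}). The same formula shows that the isomorphism of $U\rtimes\bG_m$ with a motivic Galois group, observed in \cite{CM}, has no counterpart modulo any prime.

\smallskip

Besides the Birkhoff decomposition, the main earlier tool that we use is the universal property of quasi-shuffle algebras (Newman--Radford \cite{NR}; see also \cite{Ho}, \cite{ABS}). As in \cite{CM}, all structure groups are positively graded, so we remain in the perturbative setting.

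\section{Birkhoff decomposition over a ring}

Let $R$ be a commutative ring, $O=R[[z]]$ and $K=R((z))$. By a {\em graded group} over $R$ we mean $G=\Spec\cH$, where $\cH=\bigoplus_{n\ge0}\cH_n$ is a commutative graded Hopf algebra with $\cH_0=R$. No flatness or finiteness is assumed. We put $\cH_+=\bigoplus_{n>0}\cH_n$, and we write $\Hom(G,G')$ for the homomorphisms compatible with the gradings.

\smallskip

The variable $z$ has degree zero, and the variables $v,s,s'$ have degree one. For a graded commutative $R$-algebra $S$, let $G\gp S\subset G(S)$ be the group of degree preserving algebra maps $\cH\to S$. If $J\subset S$ is a graded submodule closed under products, the maps sending $\cH_+$ into $J$ form a subgroup $G\gp J$. We call the elements of $G\gp{K[v]}$ {\em loops}.

\smallskip

Let $S$ be one of $K[v]$, $K[v,s]$, $K[v,s,s']$. Then $S=S_-\oplus S_+$, where $S_-$ consists of the polynomials with coefficients in $z^{-1}R[z^{-1}]$, and $S_+$ of those with coefficients in $O$. The elements of $G\gp{S_-}$ are called {\em polar}, and those of $G\gp{S_+}$ {\em regular}.

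Both properties are preserved by graded homomorphisms of groups. When $s\in S$, this includes the homomorphisms defined over $R[s]$, since $S_\pm$ are $R[s]$-modules. In particular, it includes conjugation by an element of $G\gp{R[s]}$.

\smallskip

The following device takes care of multiplicativity. For a connected graded coalgebra $\cC$, let $\Gamma_\cC(S)$ be the convolution group of degree preserving linear maps $f:\cC\to S$ with $f(1)=1$. If $\mu$ is the product of $\cH$, the two maps
\begin{equation}\label{device}
\Gamma_\cH(S)\longrightarrow\Gamma_{\cH\otimes\cH}(S),\qquad
f\mapsto f\circ\mu,\qquad f\mapsto f\otimes f,
\end{equation}
are group homomorphisms, natural in $S$. They agree exactly on $G\gp S$.

\begin{Pro}[Connes--Kreimer \cite{CK1}]\label{birk}
Every $f\in G\gp S$ is uniquely a product $f=f_-f_+$, with $f_-$ polar and $f_+$ regular. If $f\in G\gp J$, where $J=(J\cap S_-)\oplus(J\cap S_+)$, then $f_\pm\in G\gp J$.
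\end{Pro}

\begin{proof}
In $\Gamma_\cC(S)$ the equation reads
$$
f_-(x)+f_+(x)=f(x)-\sum f_-(x')f_+(x'')\qquad(\deg x>0),
$$
where $\sum x'\otimes x''$ is the reduced coproduct. By induction on the degree it has a unique solution, and the assertion about $J$ follows. Both maps \eqref{device} preserve polar and regular elements. If they agree on $f$, uniqueness for $\cH\otimes\cH$ shows that they agree on $f_\pm$.
\end{proof}

We call $f_-$ the {\em polar factor} of $f$. It is the inverse of the negative part of \cite{CK1}.

\section{Invariant flat connections and equisingularity}

Let $B=\Delta\times\bG_m$, with coordinates $(z,v)$, where $\Delta$ is the formal disk. Let $B^*$ be the complement of the fiber $z=0$.

\smallskip

Outside characteristic zero, a connection form does not determine parallel transport. One therefore takes as the datum the transport itself, between infinitesimally close points (\cite{BO}, \S2). We write two such points as $(z,v)$ and $(z+\zeta,v(1+\xi))$, with $\zeta,\xi$ of degree zero, and put $\xi*\xi'=\xi+\xi'+\xi\xi'$. The substitution $z\mapsto z+\zeta$ is a ring map $K\to K[[\zeta]]$, given by the binomial formula.

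\begin{Def}
An {\em invariant flat $G$-connection} on $B^*$ is an element $T$ of $G\gp{K[[\zeta,\xi]][v]}$ such that
\begin{equation}\label{cocycle}
T(z,v;\zeta+\zeta',\xi*\xi')=T(z,v;\zeta,\xi)\;T(z+\zeta,v(1+\xi);\zeta',\xi').
\end{equation}
It is {\em equivalent} to the connections $h(z,v)^{-1}\,T\,h(z+\zeta,v(1+\xi))$, where $h$ is a regular loop.
\end{Def}

Here \eqref{cocycle} is flatness, and the preservation of degrees is $\bG_m$-invariance.

\begin{Pro}\label{sol}
For every invariant flat connection $T$ there is a unique loop $\g$ with
\begin{equation}\label{solution}
T=\g(z,v)^{-1}\,\g(z+\zeta,v(1+\xi)).
\end{equation}
\end{Pro}

\begin{proof}
By \eqref{device}, it suffices to prove existence and uniqueness in the groups $\Gamma_\cC$.

Suppose that $T$ satisfies \eqref{cocycle} and vanishes on $\cC_1,\dots,\cC_{n-1}$. For $x\in\cC_n$ write $T(x)=v^nf(z;\zeta,\xi)$. The left side of \eqref{cocycle} is symmetric in $(\zeta,\xi)$ and $(\zeta',\xi')$, so
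$$
f(z;\zeta,\xi)+(1+\xi)^nf(z+\zeta;\zeta',\xi')
=f(z;\zeta',\xi')+(1+\xi')^nf(z+\zeta';\zeta,\xi).
$$
Let $a(z)$ be the coefficient of $\xi^n$ in $f(z;0,\xi)$. Setting $\zeta'=0$ and taking the coefficient of $\xi'^n$ gives
$$
f(z;\zeta,\xi)=(1+\xi)^na(z+\zeta)-a(z).
$$
Define $g_n\in\Gamma_\cC(K[v])$ by $g_n(x)=v^na(z)$ on $\cC_n$, and by zero in the other positive degrees. Then $g_n(z,v)\,T\,g_n(z+\zeta,v(1+\xi))^{-1}$ satisfies \eqref{cocycle} and vanishes on $\cC_1,\dots,\cC_n$. We repeat this for $n=1,2,\dots$. The product $\g=\cdots g_2g_1$ is finite in each degree and satisfies \eqref{solution}.

If $\g_1,\g_2$ are two solutions, then $c=\g_1\g_2^{-1}$ satisfies $c(z,v)=c(z,v(1+\xi))$. The coefficient of $\xi^n$ shows that $c$ vanishes on $\cC_n$ for all $n>0$.
\end{proof}

Conversely, \eqref{solution} defines an invariant flat connection for any loop $\g$. We may therefore identify connections with their solutions, and equivalence becomes $\g\sim\g h$ with $h$ regular. By Proposition \ref{birk}, {\em each equivalence class contains exactly one polar loop}.

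\smallskip

In characteristic zero, the invariant flat connection forms of \cite{CM} are the forms $\g^{-1}d\g$, so the two notions agree. Since polar loops are polynomial in $z^{-1}$, over $\C$ one obtains the same classes with convergent series.

\begin{Def}\label{equi}
A loop $\g$, or the corresponding connection, is {\em equisingular} if its restrictions to sections of $B$ through the point $(0,1)$ have the same singularity, after any extension of scalars. That is,
$$
\g(z,\alpha_1(z))^{-1}\,\g(z,\alpha_2(z))\in G(R'[[z]])
$$
for every $R$-algebra $R'$ and all $\alpha_1,\alpha_2\in1+zR'[[z]]$.
\end{Def}

This condition depends only on the equivalence class of $\g$.

\begin{Pro}\label{crit}
A loop $\g$ is equisingular if and only if
\begin{equation}\label{defC}
C(z,v,s)=\g(z,v)^{-1}\,\g(z,v+sz)\in G\gp{K[v,s]}
\end{equation}
is regular. If $R$ is an infinite field, it is enough to take $R'=R$ in Definition \ref{equi}.
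\end{Pro}

\begin{proof}
Taking $R'=R[s]$, $\alpha_1=1$ and $\alpha_2=1+sz$ shows that $C(z,1,s)$ has no pole. By homogeneity, $C$ is then regular. Over an infinite field it suffices to test all $s\in R$, since the polar coefficients are polynomials in $s$. For the converse, substitute $v=\alpha_1$ and $s=(\alpha_2-\alpha_1)/z$.
\end{proof}

From \eqref{defC} we have
\begin{equation}\label{Ccoc}
C(z,v,s+s')=C(z,v,s)\,C(z,v+sz,s').
\end{equation}
Hence, for an equisingular loop, $s\mapsto C(0,v,s)$ is a one parameter subgroup for each value of $v$.

\smallskip

Definition \ref{equi} is a condition on the solution. This is the form in which equisingularity is used in the proof of Theorem 4.3 of \cite{CM} (cf.\ \cite{CMb}, Chapter 1). It would not be enough to ask that the restricted connections be abstractly gauge equivalent, even over $\C$.

Indeed, take the Heisenberg group, with $X,X'$ of degree one and $Z=[X',X]$, and let $\g=\exp(vX/z+v^2Z/z^2)$. On a section $v=1+cz+\cdots$, the connection is equivalent to $d(X/z+Z/z^2+2cZ/z)$. These forms are all conjugate, under the constants $\exp(2cX')$. However, $\g^{-1}v\partial_v\g$ has a double pole, which no regular gauge transformation removes. Loops that come from \eqref{frame} give at most a simple pole.

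\section{The universal singular frame over $\Z$}

Put $y=v/z$, so that the translation $v\mapsto v+sz$ becomes $y\mapsto y+s$. Consider the graded ring without unit
$$
M=\bigoplus_{0<j<n}\Z\,v^nz^{-j}=vy\,\Z[v,y].
$$
Let $\cQ=\bigoplus_{r\ge0}M^{\otimes r}$, with the deconcatenation coproduct, and let
$$
\eta:\cQ\to\Z\oplus M
$$
be the projection on the words of length at most one.

\smallskip

The coalgebra $\cQ_R=\cQ\otimes R$ is cofree. Namely, $\varphi\mapsto\eta\circ\varphi$ is a bijection from the graded coalgebra maps $\cC\to\cQ_R$ to the elements $f\in\Gamma_\cC(R\oplus M_R)$. The component of $\varphi$ of length $r$ is $f^{\otimes r}$ applied to the iterated reduced coproduct.

The quasi-shuffle product is the coalgebra map $\cQ\otimes\cQ\to\cQ$ corresponding to $\eta\otimes\eta$. It makes $\cQ$ a commutative Hopf algebra \cite{NR}, \cite{Ho}. We set
$$
\bD=\Spec\cQ,\qquad\text{so that}\quad\eta\in\bD\gp M .
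$$
By cofreeness applied to $\cH\otimes\cH$, a graded coalgebra map $\varphi:\cH\to\cQ_R$ is multiplicative if and only if $\eta\circ\varphi$ is. Hence we have a bijection
\begin{equation}\label{free}
\Hom(\bD_R,G)\ \xrightarrow{\ \sim\ }\ G\gp{M_R},\qquad\rho\mapsto\rho(\eta).
\end{equation}
The same argument identifies the graded homomorphisms $\bD_{R[s]}\to G_{R[s]}$ with $G\gp{M_R[s]}$, and likewise with two parameters $s,s'$.

\smallskip

The graded dual of $\cQ$ is the free associative ring on elements $\eta_{n,j}$, $0<j<n$. Its coproduct is determined by the fact that
\begin{equation}\label{eta}
\eta=1+\sum_{0<j<n}\eta_{n,j}\,v^nz^{-j}
\end{equation}
is group-like.

\begin{Pro}\label{action}
There is a unique graded endomorphism $\tau_s$ of $\bD_{\Z[s]}$ such that
\begin{equation}\label{tau}
\eta(z,v+sz)=\tau_s(\eta)\;h_s(z,v),
\end{equation}
with $h_s$ regular. It defines an action of $\bG_a=\Spec\Z[s]$ on $\bD$ by automorphisms.
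\end{Pro}

\begin{proof}
Take $R=\Z$. The submodule $zO[y,s]$ of $K[v,s]$ is closed under products, contains $M$, and is stable under $y\mapsto y+s$. Its polar elements form $M[s]$, and it is the direct sum of $M[s]$ and of its regular elements. By Proposition \ref{birk}, the polar factor of $\eta(z,v+sz)$ lies in $\bD\gp{M[s]}$. By \eqref{free}, it equals $\tau_s(\eta)$ for a unique $\tau_s$.

Clearly $\tau_0$ is the identity. Replacing $v$ by $v+s'z$ in \eqref{tau} gives
$$
\eta(z,v+(s+s')z)=\tau_s(\tau_{s'}(\eta))\cdot\tau_s(h_{s'})\,h_s(z,v+s'z).
$$
The first factor is polar and the other two are regular. Thus $\tau_{s+s'}(\eta)=\tau_s(\tau_{s'}(\eta))$, and \eqref{free} gives $\tau_{s+s'}=\tau_s\tau_{s'}$.
\end{proof}

\begin{Def}
Let $\bU=\bD\rtimes_\tau\bG_a$. Let $\ve:\bG_a\to\bU$ be the inclusion, so that $\ve(s)\,d\,\ve(-s)=\tau_s(d)$ for $d\in\bD$. The {\em integral singular frame} is the loop
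\begin{equation}\label{gU}
\g_\bU=\ve(-y)\,\eta .
\end{equation}
\end{Def}

The coordinate ring of $\bU$ is $\cQ[s]$, and $\bU$ is a graded group over $\Z$. Both factors in \eqref{gU} are polar. By \eqref{tau},
$$
\g_\bU(z,v+sz)=\ve(-y)\,\ve(-s)\,\tau_s(\eta)\,h_s=\g_\bU(z,v)\,\ve(-s)\,h_s .
$$
Thus $\g_\bU$ is a polar equisingular loop, by Proposition \ref{crit}.

\section{Classification over an arbitrary ring}

We can now prove the main result.

\begin{The}\label{main}
Let $R$ be any commutative ring and $G$ any graded group over $R$. The map $\rho\mapsto\rho(\g_\bU)$ is a bijection from $\Hom(\bU_R,G)$ to the set of equivalence classes of equisingular flat $G$-connections. It is natural in $G$ and in $R$.
\end{The}

\begin{proof}
The loop $\rho(\g_\bU)$ is polar and equisingular, and naturality is clear. Since each class contains exactly one polar loop, we have to show that a polar equisingular loop $\g$ equals $\rho(\g_\bU)$ for a unique $\rho$. Let $C$ be the regular element attached to $\g$ by \eqref{defC}.

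\smallskip

We first isolate the leading poles. By \eqref{Ccoc},
$$
\lambda(s)=C(0,0,s)^{-1}
$$
is a graded homomorphism $\bG_a\to G$. The positivity of the grading gives $\g(z,0)=1$, so that $\g(z,sz)=C(z,0,s)$. Equivalently,
$$
\g(z,v)=C(z,0,y)\in G\gp{O[y]} .
$$
The reduction of $\g$ modulo the ideal $zO[y]$ is therefore $\lambda(-y)$. It follows that
$$
\theta=\lambda(y)\,\g
$$
belongs to $G\gp{zO[y]}$. It is also polar, being a product of polar loops. The polar elements of $zO[y]$ form $M_R$. Hence, by \eqref{free}, $\theta=\rho_0(\eta)$ for a unique $\rho_0\in\Hom(\bD_R,G)$.

\smallskip

We next compute the polar factor of $\theta(z,v+sz)$ in two ways. By \eqref{tau}, it is $\rho_0(\tau_s(\eta))$. On the other hand,
$$
\theta(z,v+sz)=\lambda(s)\,\lambda(y)\,\g\,C
=\big(\lambda(s)\,\theta\,\lambda(-s)\big)\cdot\big(\lambda(s)\,C\big),
$$
where the first factor is polar and the second is regular. Thus the two homomorphisms $\rho_0\circ\tau_s$ and $\Ad\lambda(s)\circ\rho_0$ take the same value on $\eta$. By \eqref{free} over $R[s]$, they are equal.

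This says precisely that $\rho_0$ and $\lambda$ combine to a homomorphism $\rho:\bU_R\to G$. It satisfies $\rho(\g_\bU)=\lambda(-y)\,\theta=\g$.

\smallskip

It remains to check uniqueness. For any $\rho$, the reduction of $\rho(\g_\bU)$ modulo $zO[y]$ is $\rho(\ve(-y))$. So the loop $\rho(\g_\bU)$ determines $\rho\circ\ve$. It then determines $\rho(\eta)$, and hence the restriction of $\rho$ to $\bD_R$.
\end{proof}

By Yoneda's lemma, the theorem characterizes the pair $(\bU,\g_\bU)$ up to a unique isomorphism.

\smallskip

We pass to vector bundles, following \cite{CM}, \S6. Let $E=\bigoplus_{n\in\Z}E_n$ be a finitely generated projective graded $R$-module, with weight filtration $W^{-n}=\bigoplus_{m\ge n}E_m$. The automorphisms that preserve $W$ and induce the identity on ${\rm Gr}^W$ form a graded group
$$
G_E=1+\bigoplus_{d>0}\End(E)_d .
$$
An {\em equisingular flat bundle} over $R$ is such a module $E$, together with an equivalence class of equisingular flat $G_E$-connections.

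A {\em morphism} $(E,\g)\to(E',\g')$ is a degree preserving linear map $F:E\to E'$ such that conjugation by
$$
u_F=\begin{pmatrix}1&F\\0&1\end{pmatrix}
$$
fixes the class of $\g'\oplus\g$. This is the definition of \cite{CM}, and it amounts to the regularity of $\g'^{-1}F\g$. With the product $(E\otimes E',\g\otimes\g')$ we obtain a tensor category $\cE_R$.

\begin{The}\label{tann}
For every commutative ring $R$, the category $\cE_R$ is tensor equivalent to the category of representations of $\bU_R^*=\bU_R\rtimes\bG_m$ on finitely generated projective $R$-modules. The equivalence preserves the underlying module. In particular, over any field $k$, the category $\cE_k$ is neutral Tannakian, with group $\bU_k^*$.
\end{The}

\begin{proof}
A representation of $\bU^*_R$ consists of a grading of $E$ and a compatible action of $\bU_R$. The component of this action in $\End(E)_d$ has coefficients of degree $d$ in $\cQ_R[s]$. Hence it is zero for $d<0$ and the identity for $d=0$. A representation is thus the same as a pair $(E,\rho)$ with $\rho\in\Hom(\bU_R,G_E)$, and Theorem \ref{main} identifies these pairs with the objects of $\cE_R$.

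Conjugation by $u_F$ is a graded automorphism of $G_{E'\oplus E}$. By Theorem \ref{main}, it fixes the class of $\g'\oplus\g$ if and only if $u_F$ commutes with $\rho'\oplus\rho$. This means that $F$ intertwines $\rho$ and $\rho'$. Finally, $(\rho\otimes\rho')(\g_\bU)=\rho(\g_\bU)\otimes\rho'(\g_\bU)$.
\end{proof}

\section{The classifying group scheme and the Hodge group}

We now compare $\bU$ with the group $U$ of \cite{CM}. The graded dual of the coordinate ring of $U$ is $\Q\langle e_{-1},e_{-2},\dots\rangle$, with the $e_{-n}$ primitive. Let $\cA$ be the graded dual over $\Z$ of the coordinate ring of $\bU$.

\begin{The}\label{struct}
\begin{enumerate}
\item There is a unique graded isomorphism $\bU_\Q\cong U$ taking $\g_\bU$ to $\g_U$. It takes $\ve(s)$ to $\exp(s\,e_{-1})$. The renormalization group $s\mapsto\exp(s\sum e_{-n})$ extends to a homomorphism $\bG_a\to\bU$ over $\Z$.
\item The ring $\cA$ is the subring of $\Q\langle e_{-1},e_{-2},\dots\rangle$ generated by the coefficients $\g_{n,j}$ of \eqref{frame}. It has the $\Z$-basis
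$$
\frac{e_{-1}^k}{k!}\;\eta_{n_1,j_1}\cdots\eta_{n_r,j_r}\qquad(k,r\ge0,\quad0<j_i<n_i),
$$
where $\eta_{n,j}=\sum_{k=0}^{j-1}\frac{1}{k!}\,e_{-1}^k\,\g_{n-k,j-k}$.
\item The coordinate ring of $\bU$ is a polynomial ring over $\Z$ on homogeneous generators.
\end{enumerate}
\end{The}

\begin{proof}
(1) We recall the argument of \cite{CK2}, \cite{CM} in our notation. Let $\g$ be a polar equisingular loop in a graded group $G$ over $\Q$. The Lie algebra valued function $b=\g^{-1}v\partial_v\g$ is polar, while $zb=v\,\partial_sC|_{s=0}$ is regular. Hence
\begin{equation}\label{ode}
v\partial_v\g=-\frac1z\,\g\sum_{n>0}v^n\beta_n ,
\end{equation}
for unique elements $\beta_n$ of degree $n$ in the Lie algebra of $G$. This equation determines $\g$ by induction on the degree. Its solution is the image of $\g_U$ under the homomorphism $U\to G$ with $e_{-n}\mapsto\beta_n$.

Conversely, \eqref{ode} implies
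\begin{equation}\label{odeC}
\partial_sC=-C\sum_{n>0}(v+sz)^{n-1}\beta_n,\qquad C|_{s=0}=1,
\end{equation}
so that $C$ is regular, again by induction on the degree. Thus $(U,\g_U)$ has the same universal property as $(\bU_\Q,\g_\bU)$, and this gives the isomorphism.

For the universal loop, \eqref{odeC} gives $C(0,v,s)^{-1}=\exp(s\sum v^{n-1}e_{-n})$. The left side is a point of $\bU$ over $\Z[v,s]$. At $v=0$ it is $\ve(s)$, by the proof of Theorem \ref{main}. At $v=1$ it is the renormalization group.

\smallskip

(2) The ring $\cQ[s]$ is a free abelian group of finite rank in each degree. Hence $\cA$ embeds in $\cA\otimes\Q=\Q\langle e_{-1},e_{-2},\dots\rangle$. The map $(s,d)\mapsto\ve(s)\,d$ is an isomorphism of schemes $\bG_a\times\bD\to\bU$. Dually, multiplication identifies $\cA$ with the tensor product of the divided power ring on $e_{-1}$ and the free ring on the $\eta_{n,j}$. This gives the basis.

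The formula for $\eta_{n,j}$ is the identity $\eta=\ve(y)\,\g_\bU$. The $\g_{n,j}$ lie in $\cA$, because $\g_\bU$ is defined over $\Z$. They generate it, because $e_{-1}^k/k!=(-1)^k\g_{k,k}$.

\smallskip

(3) We follow the proof by Baker and Richter \cite{BR} of Hazewinkel's theorem \cite{Ha} on quasi-symmetric functions (see also \cite{Ku}). Evaluation at the product of $r$ copies of $\eta$, in independent variables $(v_i,y_i)$, is a ring map $\cQ\to\Z[v_1,y_1,\dots,v_r,y_r]$. It sends a word in monomials $m_1\otimes\dots\otimes m_l$ to
$$
\sum_{i_1<\dots<i_l}m_1(v_{i_1},y_{i_1})\cdots m_l(v_{i_l},y_{i_l}).
$$
For distinct words of length at most $r$, these sums are non-empty and have no monomial in common. The map is therefore injective in degrees at most $r$, after tensoring with any field $k$. Since $r$ is arbitrary, $\cQ\otimes k$ is a domain.

By Borel's theorem (\cite{MM}, Theorem 7.11, with degrees doubled), a connected commutative graded Hopf algebra of finite type over a perfect field is a tensor product of polynomial and truncated polynomial algebras. So $\cQ\otimes k$ is polynomial for each prime field $k$. A connected graded commutative ring, free of finite rank in each degree, is polynomial as soon as it is so over all prime fields (\cite{BR}, Proposition 2.4). Hence $\cQ$ and $\cQ[s]$ are polynomial rings.
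\end{proof}

The first generators are
$$
\eta_{2,1}=-\tfrac12\,e_{-2},\qquad\eta_{3,1}=-\tfrac13\,e_{-3},\qquad
\eta_{3,2}=-\tfrac16\,[e_{-1},e_{-2}].
$$
The relation $[e_{-1},\eta_{2,1}]=3\,\eta_{3,2}$ reflects the term $3sv^2/z$ in $(v+sz)^3/z^2$.

\smallskip

We turn to Hodge theory. A complex mixed Hodge structure is a finite dimensional complex vector space with three opposite filtrations. Deligne proved (\cite{De}; see also \cite{Ka}, \S2) that these form a tensor category equivalent to that of pairs $(V,\delta)$. Here $V=\bigoplus V^{a,b}$ is a bigraded space, the operator $\delta$ satisfies
$$
(\delta-1)\,V^{a,b}\subset\bigoplus_{a'<a,\ b'<b}V^{a',b'},
$$
and the tensor product is $(V\otimes V',\delta\otimes\delta')$. The {\em Hodge group} is the Tannakian group of this category.

\begin{Pro}\label{hodge}
The bigrading of $\bD$ by the powers of $v$ and $y$ extends to $\bU$. The subgroup $\bD_\C\rtimes\bG_m^2$ of $\bU_\C\rtimes\bG_m^2$ is the Hodge group, and Deligne's operator is
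$$
\delta=\exp(e_{-1})\,\g_U(1,1).
$$
In particular, $U_\C$ is the semi-direct product by $\bG_a$ of the unipotent radical of the Hodge group.
\end{Pro}

\begin{proof}
Give $v$ the bidegree $(1,0)$, and give $y$ and $s$ the bidegree $(0,1)$. Then $z$ has bidegree $(1,-1)$. On $\Z[z^{\pm1},v,s]$, both the translation $v\mapsto v+sz$ and the projection on polar parts are homogeneous. So $\tau_s$ is homogeneous, which proves the first assertion.

By \eqref{eta}, a bigraded representation of $\bD_\C$ on $V$ is the same as a series
$$
\eta_V=1+\sum_{a,b\ge1}\delta_{a,b}\,v^ay^b ,
$$
with arbitrary homogeneous operators $\delta_{a,b}$. We index the bigrading of $V$ so that $\delta_{a,b}$ has bidegree $(-a,-b)$. Such a series is equivalent to its value $\delta$ at $v=y=1$, which is an arbitrary operator satisfying Deligne's condition. Since $\eta$ is group-like, this is an equivalence of tensor categories. The formula for $\delta$ is $\eta=\ve(y)\,\g_\bU$ at $z=v=1$.
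\end{proof}

\section{Extensions of Tate objects}

Let $R(n)$ be the trivial object of rank one placed in degree $n$. We take extension groups in the category of $\bU_R^*$-modules. Thus $\Ext^i(R(0),R(n))$ is the part of degree $n$ of the group scheme cohomology $H^i(\bU_R,R)$. Over a field these are the Yoneda groups of $\cE_R$.

\begin{The}\label{coh}
Let $\bG_a$ act on $R[z,v]$ by $v\mapsto v+sz$. For every $i\ge1$ there is an isomorphism of graded modules
\begin{equation}\label{HU}
H^i(\bU_R,R)\cong H^i(\bG_a,R[z,v]).
\end{equation}
For $n>0$ one has
\begin{equation}\label{ext1}
\Ext^1(R(0),R(n))\cong\bigoplus_{j=1}^n
\Big\{c\in R\ :\ \binom nm\,c=0\ \text{ for }0<m<j\Big\}.
\end{equation}
\end{The}

\begin{proof}
Splitting off the first letter of a word gives a resolution
$$
0\to R\to\cQ_R\to M_R\otimes\cQ_R\to0
$$
by induced comodules. Hence $H^b(\bD_R,R)$ is $R$ for $b=0$, is $M_R$ for $b=1$, and vanishes for $b>1$.

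The class of $m\in M_R$ is the homomorphism $\chi_m:\bD_R\to\bG_a$ with $\chi_m(\eta)=m$. Applying $\chi_m$ to \eqref{tau} shows that $\chi_m\circ\tau_s$ corresponds to the polar part of $m(z,v+sz)$. This describes the action of $\bG_a$ on $H^1(\bD_R,R)$, up to a sign of $s$ that does not affect cohomology.

Let $P_l\subset R[y]$ be the module of polynomials of degree at most $l$. With $\bG_a$ acting by translation of $y$, we obtain isomorphisms of $\bG_a$-modules
$$
H^1(\bD_R,R)\cong\bigoplus_{l\ge1}z^l\,(R[y]/P_l),\qquad
R[z,v]=\bigoplus_{l\ge0}z^l\,P_l .
$$
The regular representation $R[y]$ is acyclic, and its invariants lie in $P_l$. Therefore
\begin{equation}\label{shift}
H^{i-1}(\bG_a,R[y]/P_l)\cong H^i(\bG_a,P_l)\qquad(i\ge1,\ l\ge0).
\end{equation}

Now use the Hochschild--Serre spectral sequence for $\bD_R\subset\bU_R$ (\cite{Ja}, I.6.6), which is compatible with the grading. It has two rows. The section $\ve$ makes the inflation map from $H^*(\bG_a,R)$ split injective, so the differentials vanish and
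$$
H^i(\bU_R,R)\cong H^i(\bG_a,R)\oplus H^{i-1}(\bG_a,H^1(\bD_R,R))
\cong\bigoplus_{l\ge0}H^i(\bG_a,P_l).
$$
This is \eqref{HU}.

By \eqref{shift}, the part of degree $n$ of $H^1(\bG_a,P_l)$ is zero for $l\ge n$. For $l<n$ it consists of the elements $c\,y^n$ that are invariant modulo $P_l$. Putting $j=n-l$ gives \eqref{ext1}.
\end{proof}

In characteristic zero, the freeness of $U$ gives one dimensional groups $\Ext^1$ for $n>0$, and no higher extensions. In characteristic $p$ the answer is as follows.

\begin{The}\label{poinc}
Let $k$ be a field of characteristic $p>0$. Then
\begin{equation}\label{series}
\sum_{i,n\ge1}\dim\Ext^i(k(0),k(n))\;t^iq^n
=\sum_{r\ge0}p^r\,\Phi(q^{p^r})\prod_{l>r}\Psi(q^{p^l}),
\end{equation}
where
$$
\Phi(q)=\frac{t\,(q+\dots+q^{p-1})+(p-1)\,t^2q^p}{1-t^2q^p},\qquad
\Psi(q)=\frac{(1+q+\dots+q^{p-1})(1+tq)}{1-t^2q^p}.
$$
In particular, $\cE_k$ has infinite cohomological dimension, and $\Ext^1(k(0),k(n))$ has dimension $p^{\,{\rm ord}_p(n)}$ for $n>0$.
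\end{The}

\begin{proof}
We compute the right side of \eqref{HU}. Let $\cC_r\subset k[s]$ be the subcoalgebra spanned by the $s^{ap^r}$ with $0\le a<p$. Let $V_r$ be the $k[z]$-span of $1,w,\dots,w^{p-1}$, where $w=v^{p^r}$. It is a $\cC_r$-comodule, since $w\mapsto w+z^{p^r}s^{p^r}$.

Expansion in base $p$ gives
$$
k[s]=\bigotimes_{r\ge0}\cC_r,\qquad k[z,v]=\bigotimes_{r\ge0}V_r ,
$$
as coalgebra and as comodule. The second product, and all those below, are over $k[z]$. In any given degree only finitely many factors contribute.

\smallskip

The algebra dual to $\cC_r$ is $k[D]/(D^p)$, and $D$ acts on $V_r$ as $z^{p^r}d/dw$. Using the periodic resolution of $k$ over each of these algebras, we see that $H^*(\bG_a,k[z,v])$ is the cohomology of $\bigotimes_rX_r$, where
$$
X_r=\big(V_r\xrightarrow{\ D\ }V_r\xrightarrow{\ D^{p-1}\ }V_r\xrightarrow{\ D\ }\cdots\big).
$$
In positions $2a$ and $2a+1$, the grading of $V_r$ is shifted by $ap^{r+1}$ and $ap^{r+1}+p^r$, respectively. Hence the generating series of the ranks of $X_r$ over $k[z]$ is $\Psi(q^{p^r})$.

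\smallskip

The complex $X_r$ is the direct sum of $k[z]\cdot1$ in position zero and of complexes with two terms of rank one. Up to non-zero scalars, their differentials are
$$
\begin{array}{ll}
w^{b+1}\mapsto z^{p^r}w^b\quad(0\le b\le p-2),&\text{from position $2a$ to $2a+1$},\\[1mm]
w^{p-1}\mapsto z^{(p-1)p^r},&\text{from position $2a+1$ to $2a+2$}.
\end{array}
$$
So $X_r$ maps quasi-isomorphically onto its cohomology $k[z]\oplus N_r$. The module $N_r$ is killed by $z^{(p-1)p^r}$, and its Poincar\'e series over $k$ is $p^r\,\Phi(q^{p^r})$.

\smallskip

Each $X_l$ is a direct sum of bounded complexes of free modules, so tensoring with it preserves quasi-isomorphisms. Replacing $X_0,X_1,\dots$ in turn, we find that $\bigotimes_rX_r$ is quasi-isomorphic to
$$
k[z]\ \oplus\ \bigoplus_{r\ge0}\Big(N_r\otimes\bigotimes_{l>r}X_l\Big).
$$
For $l>r$ the differential of $X_l$ is divisible by $z^{p^l}$, which kills $N_r$. The last complex therefore has zero differential, and \eqref{series} follows.

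The term $\Phi(q)$ already involves every positive power of $t$. The coefficient of $t$ in the $r$-th summand of \eqref{series} is $p^r\sum_{{\rm ord}_p(n)=r}q^n$. This gives the last two assertions.
\end{proof}

As a check, at $t=-1$ one has $\Psi=1$, and the right side of \eqref{series} telescopes to $-q/(1-q)$. This is the Euler characteristic found in characteristic zero, as the flatness of $\bU$ requires.

\smallskip

We end with the comparison to motives. By \cite{CM}, Proposition 6.3, the group $U\rtimes\bG_m$ is non-canonically isomorphic to the Galois group of mixed Tate motives over $\Z[i][\frac12]$. Let $A$ be any ring of $S$-integers in a number field. The groups
$$
H^1_{\text{\'et}}\big(\Spec A[\tfrac1p],\,\mu_p^{\otimes n}\big)
$$
are finite and depend only on $n$ modulo $p-1$, so their dimensions are bounded. These are the groups in which extensions of Tate motives over $A$ with coefficients in $\F_p$ should embed. By Theorem \ref{poinc}, the dimensions of $\Ext^1(\F_p(0),\F_p(n))$ in $\cE_{\F_p}$ are unbounded. Hence, for every $p$ and $A$, no equivalence preserving the Tate objects can exist between $\cE_{\F_p}$ and a category with this embedding property.

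\end{document}
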